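\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\mathsf{T}}

\title{Subgraphs with degree constraints in almost all regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d \geq 3$ and every set $\DD$, we find the asymptotic number of
spanning subgraphs with all degrees in $\DD$ of almost every $d$-regular graph.
The result holds more generally for all edge-colouring models with nonnegative weights,
including those with hard constraints, critical points or coexisting phases.
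The growth rate is the maximum of a polynomial on a sphere,
and the fluctuations are an explicit function of the short cycles.
We also prove that all these counting problems have a deterministic
fully polynomial approximation scheme on almost all regular graphs.
The proofs use tensor norms and Schur--Weyl duality.
\end{abstract}

\section{Introduction}

\subsection{Related works}

A \emph{$\DD$-factor} of a graph is a spanning subgraph whose degrees all belong to $\DD$ (\cite{L72}).
\cite{PR15} counted the $\DD$-factors of the complete graph that have a linear number of edges,
for an arbitrary set $\DD$.
Their proof relies on the symmetry of the host graph.
Here we count $\DD$-factors, again for arbitrary $\DD$, in a typical sparse regular host.
We also allow more than two kinds of edges, with any constraint on the number of edges of each kind at a vertex.
These are the \emph{edge-colouring models}, or \emph{symmetric Holant problems}, with nonnegative weights.

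On random regular graphs, precise asymptotics have been obtained one constraint at a time.
Perfect matchings were treated by \cite{BM86} and \cite{J95},
$1$-factorizations by \cite{J95} and \cite{MRRW97},
$2$-factors by \cite{R96}, and $k$-factors recently by \cite{AH26}.
The limit laws in these works come from the small subgraph conditioning method of \cite{RW94}.
Its difficult step is a second moment computation, which involves a new global optimization for each model.
For general constraints, \cite{BMW26} expressed the first moment as an integral over a sphere
and evaluated it in the nondegenerate case.
\cite{S11} obtained the growth rate on locally tree-like graphs
for a class of negatively associated constraints, such as upper bounds on the degrees.
We show that the second moment method succeeds for every constraint.

The closest idea is due to \cite{GSV15} and \cite{GSVY16}.
They reduced the second moment of bipartite and of ferromagnetic spin systems
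to the multiplicativity of a matrix norm.
We use instead the multiplicativity of the spectral norm of nonnegative tensors (\cite{ZCH10}).
Our main tool is a stability version of it, Lemma~\ref{lem:gap},
which removes the need for any nondegeneracy assumption.

Approximation algorithms on random regular graphs are known for particular spin systems,
for example the Potts model with many spins (\cite{HJP23}).
\cite{BHLLR25} and \cite{CWZ26} derive algorithms for disordered systems from second moment bounds,
by locating the zeros of the partition function.
Our algorithm needs no zero-free region.
It expands the partition function as in \cite{CC06}, computes the first terms as in \cite{PR17},
and bounds the remainder by an argument adapted from the spectrum estimation of \cite{KW01}.

\subsection{Model and notations}

The degree $d \geq 3$ and the number of colours $q \geq 2$ are fixed.
A \emph{constraint} is a nonzero symmetric array
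$h = (h_{a_1 \ldots a_d})$ of nonnegative reals, indexed by $\{1,\ldots,q\}^d$.
The \emph{partition function} of a $d$-regular graph $G$ is
\[
  Z(G) = \sum_{\phi : E(G) \to \{1,\ldots,q\}} \ \prod_{v \in V(G)} h_{\phi(e_1(v)) \ldots \phi(e_d(v))},
\]
where $e_1(v), \ldots, e_d(v)$ are the edges at $v$.
We write $h(u_1,\ldots,u_d)$ for the multilinear form with coefficients $h_{a_1 \ldots a_d}$,
and $h(x) = h(x,\ldots,x)$ for the \emph{generating polynomial} of the constraint.

The norm $\|\cdot\|$ is Euclidean, for matrices as well as vectors, and $\|\cdot\|_{\op}$ is the operator norm.
Let $S$ be the unit sphere of $\R^q$, and
\[
  \Phi = \max_{x \in S} |h(x)|, \qquad \Omega = \{x \in S \ |\ |h(x)| = \Phi\}.
\]
When $h(x) \neq 0$, set $P_x = \nabla^2 h(x) / (d(d-1)h(x))$,
and let $A_x$ be the compression of $P_x$ to $x^\perp$.
For $x \in \Omega$ we have $P_x x = x$. We put
\[
  \lambda_k = \frac{(d-1)^k}{2k}, \qquad
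  \delta_k(x) = \tr A_x^k, \qquad
  W_{x,K}(c) = \prod_{k=1}^K (1+\delta_k(x))^{c_k} e^{-\lambda_k \delta_k(x)},
\]
where $c = (c_1, c_2, \ldots)$ is a sequence of nonnegative integers and $0^0=1$.
The number of $k$-cycles of $G$ is $C_k$, and $C = (C_1, C_2, \ldots)$.

The number $n$ of vertices is \emph{admissible} if $N = dn$ is even and $h(x)^n > 0$ on $\Omega$.
Every even $n$ is admissible, and all limits are taken along admissible values.
Integrals over spheres are with respect to the uniform probability measure. Define
\[
  \mu_n = \int_S h(x)^n\, dx \bigg/ \int_S x_1^{N}\, dx.
\]
Draw a point of $S$ with density proportional to $|h|^n$, and move it to the nearest point of $\Omega$,
breaking ties lexicographically. The law of the result is denoted by $\nu_n$.
Between random variables, the symbol $\sim$ means that the ratio tends to $1$ in probability.

\section{Main Theorems and applications}

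In this section, $G$ is a uniform random simple $d$-regular graph on $n$ labelled vertices,
and $K = \lfloor \log \log n \rfloor$.

\begin{theorem} \label{th:main}
For every constraint $h$,
\begin{equation} \label{eq:main}
  Z(G) \sim \mu_n \int_\Omega W_{x,K}(C)\, d\nu_n(x).
\end{equation}
Moreover, $\log (Z(G)/\mu_n)$ is bounded in probability, and $Z(G)^{1/n} \to \Phi$ in probability.
The distribution on simple $d$-regular graphs that is proportional to $Z$
and the uniform distribution are mutually contiguous.

If $1/(d-1)$ is not an eigenvalue of $A_x$ for any $x \in \Omega$, then $\Omega$ is finite and
\begin{equation} \label{eq:nondeg}
  Z(G) \sim \frac{\Phi^n}{2} \sum_{x \in \Omega} \prod_{k=3}^K (1+\delta_k(x))^{C_k}.
\end{equation}
\end{theorem}

The second theorem replaces the error $o(1)$ by an arbitrarily small one.

\begin{theorem} \label{th:algo}
Let $h$ be a constraint with algebraic entries.
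There are constants $b, \gamma > 0$ and a deterministic algorithm which,
given a $d$-regular graph and an integer $k \geq 0$,
computes a number $\tilde{Z}_k$ in time $n^{O(1)} e^{O(k)}$,
such that with probability tending to $1$,
\[
  |\tilde{Z}_k(G) - Z(G)| \leq n^{b} e^{-\gamma k} Z(G) \qquad \text{for all } k \geq 0.
\]
Hence, on almost all $d$-regular graphs, $Z(G)$ can be approximated
with relative error $\varepsilon$ in time $(n/\varepsilon)^{O(1)}$, for all $0 < \varepsilon < 1$.
\end{theorem}

Unless $\mathrm{P} = \mathrm{NP}$, no such algorithm works on all regular graphs,
because deciding whether a cubic graph has a proper $3$-edge-colouring is NP-complete (\cite{H81}).

The $\DD$-factors correspond to $q=2$ and $h(x) = \sum_{j \in \DD} \binom{d}{j} x_1^{d-j} x_2^j$.
If $n$ and all elements of $\DD$ are odd, there is no $\DD$-factor.
All other cases are covered by the following result.

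\begin{corollary} \label{cor:factors}
Let $\DD \subseteq \{0,\ldots,d\}$ be nonempty, and assume that $n$ or some element of $\DD$ is even.
Set
\[
  p(\theta) = \sum_{j \in \DD} \binom{d}{j} \cos^{d-j}\theta\, \sin^j \theta .
\]
The set $\Theta$ of points of $[0,\pi[$ where $|p|$ reaches its maximum $\Phi$ is finite.
For $\theta \in \Theta$, write
$|p(\theta+u)| = \Phi\,(1 - b_\theta u^{2r_\theta} + O(u^{2r_\theta+1}))$ with $b_\theta>0$,
and let $a_\theta = \frac{1}{d-1}\big(1 + \frac{p''(\theta)}{d\, p(\theta)}\big)$.
Then the number of $\DD$-factors of $G$ satisfies
\[
  Z(G) \sim \Phi^n \sqrt{\frac{dn}{2\pi}} \sum_{\theta \in \Theta}
  \frac{\Gamma(1/(2r_\theta))}{r_\theta\, (n b_\theta)^{1/(2r_\theta)}}
  \prod_{k=1}^K (1+a_\theta^k)^{C_k} e^{-\lambda_k a_\theta^k}.
\]
When every $r_\theta$ is $1$, this becomes
$Z(G) \sim \Phi^n \sum_{\theta \in \Theta} \prod_{k=3}^K (1+a_\theta^k)^{C_k}$.
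\end{corollary}

For $\DD = \{j\}$ with $0<j<d$, there are two maxima, both with $a_\theta = -1/(d-1)$,
and we recover the limit law of \cite{AH26}.
For the even integers, there are two maxima with $a_\theta = 0$, and $\Phi = 2^{d/2-1}$.
The formula then gives $2^{dn/2-n+1}$, the size of the cycle space of a connected host.
For $d=4$ and $\DD = \{0,3\}$, there is a single maximum, at $\tan\theta = 2\cos(2\pi/9)$.
Thus almost every $4$-regular graph has
$(1+o(1))\Phi^n \prod_{k=3}^K (1+a^k)^{C_k}$ cubic subgraphs,
where $\Phi \approx 1.3731$ and $a \approx -0.116$.

For proper edge-colourings with $q > d$ colours,
$h$ is $d!$ times the elementary symmetric polynomial of degree $d$.
By Maclaurin's inequality, $\Omega = \{\pm q^{-1/2}(1,\ldots,1)\}$, and $A_x = -I/(q-1)$ there. So
\[
  Z(G) \sim \left( \frac{q!}{(q-d)!\, q^{d/2}} \right)^{n}
  \prod_{k=3}^K \left( 1 + \frac{(-1)^k}{(q-1)^{k-1}} \right)^{C_k},
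\]
and Theorem~\ref{th:algo} applies for every $q \geq d$.
The ferromagnetic Potts model with $s$ spins and inverse temperature $\beta$ is the case
$h(x) = \sum_{i=1}^s (x_{s+1} + \sqrt{e^\beta-1}\, x_i)^d$.
Theorem~\ref{th:main} covers it for all $s$, $d$ and $\beta$,
and so does Theorem~\ref{th:algo} when $e^\beta$ is algebraic.

\section{Proof of the result}

This section establishes Theorem~\ref{th:main}.
The lemmas and Corollary~\ref{cor:factors} are proved in the appendix.
By homogeneity, we assume $\Phi = 1$ in all the estimates.
Since $\Omega$ is compact, it suffices to prove Theorem~\ref{th:main}
along subsequences where $\nu_n$ converges weakly, and we call the limit $\nu$.

\subsection{Preliminaries}

\subsubsection{Multigraph model}

Give $d$ half-edges to each vertex, and let $M$ be a uniform pairing of the $N$ half-edges.
It defines a multigraph, where $C_1$ counts loops and $C_2$ counts pairs of parallel edges.
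Expectations refer to this model.
For fixed $J$, the vector $(C_1,\ldots,C_J)$ converges in law to independent Poisson variables
$(\xi_1, \ldots, \xi_J)$ with means $\lambda_k$.
In particular, the event $C_1=C_2=0$ has probability bounded away from $0$,
and conditioning on it gives the uniform simple graph $G$ (see \cite{W99}).
For $G$, the total variation distance between $(C_3,\ldots,C_K)$ and $(\xi_3,\ldots,\xi_K)$
tends to $0$ whenever $(d-1)^{2K-1} = o(n)$ \citep[Theorem~1]{MWW04}.

Let $\chi_M \in (\R^q)^{\otimes N}$ be the indicator of the colourings of the half-edges
that are constant on each pair of $M$, and let $T = h^{\otimes n}$.
Then $Z = T^\T \chi_M$.

\subsubsection{Analytic tools}

The first lemma combines a theorem of \cite{B38} with its equality case, due to \cite{HKWGG09}.

\begin{lemma} \label{lem:banach}
For complex unit vectors $u_1,\ldots,u_d$, we have $|h(u_1,\ldots,u_d)| \leq 1$.
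If equality holds, then the vectors are proportional.
\end{lemma}

Pairs of colourings are described by the following polynomial in a $q \times q$ matrix:
\[
  H(X) = \sum_{a, a' \in \{1,\ldots,q\}^d} h_a h_{a'} \prod_{i=1}^d X_{a_i a'_i}.
\]
It satisfies $H(xy^\T) = h(x)h(y)$ and $H(X)^n = T^\T X^{\otimes N} T$.
The next lemma shows that $|H|$ decays quadratically away from the matrices of rank one,
whatever the behaviour of $h$ near its maxima.
Set $\Delta(x) = 1-|h(x)|^2$.

\begin{lemma} \label{lem:gap}
For $x \in \Omega$, we have $\|A_x\|_{\op} \leq 1/(d-1)$.
Moreover, there is $\gamma > 0$ with the following property.
Let $X$ be a complex matrix with $\|X\|=1$, and write $X = \sigma x y^\T + Y$,
where $\sigma x y^\T$ is the leading term of a singular value decomposition and $\|x\|=\|y\|=1$. Then
\[
  |H(X)| \leq \exp\big( -\gamma\, ( \Delta(x) + \Delta(y) + \|Y\|^2 ) \big).
\]
\end{lemma}

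\subsection{Multigraphs with degree constraints}

\subsubsection{Exact and asymptotic moments}

Let $\Sigma$ be the unit sphere of real $q \times q$ matrices.

\begin{lemma} \label{lem:exact}
For every $U \in (\R^q)^{\otimes N}$,
\[
  \E\, U^\T \chi_M = \frac{\int_S U^\T x^{\otimes N} dx}{\int_S x_1^N dx},
  \qquad
  \E\, (U^\T \chi_M)^2 = \frac{\int_\Sigma U^\T X^{\otimes N} U\, dX}{\int_\Sigma X_{11}^N\, dX}.
\]
In particular, $\E Z = \mu_n$ and $\E Z^2 = \int_\Sigma H^n / \int_\Sigma X_{11}^N$.
\end{lemma}

By Lemma~\ref{lem:gap}, the Laplace method applies in the directions transverse to the matrices of rank one.
The remaining integrals are those of the first moment, and they need not be evaluated.

\begin{lemma} \label{lem:second}
The sequence $\mu_n$ is bounded away from $0$ and is $O(n^{(q-1)/2})$. Furthermore,
\[
  \frac{\E Z^2}{\mu_n^2} \to \iint \det\big(I - (d-1) A_x \otimes A_y\big)^{-1/2}\, d\nu(x)\, d\nu(y).
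\]
\end{lemma}

\subsubsection{Multigraphs with given numbers of short cycles}

Set $F_J(c) = \int W_{x,J}(c)\, d\nu(x)$.

\begin{lemma} \label{lem:cycles}
For fixed $J$ and $c$, we have
$\E[Z \mid C_1=c_1,\ldots,C_J=c_J]/\mu_n \to F_J(c)$.
\end{lemma}

Long cycles have little influence on $W_{x,J}$.
Fix $J_0 \geq 3$ with $q2^{-J_0} \leq 1/2$, and for $J_0 \leq J \leq J'$ define
\[
  R_{J,J'}(c) = \sum_{J < k \leq J'} \left( \frac{q\,|c_k - \lambda_k|}{(d-1)^k} + \frac{q^2 c_k}{(d-1)^{2k}} \right).
\]
We have $|\delta_k(x)| \leq q(d-1)^{-k}$ on $\Omega$,
and $|\log(1+\delta)-\delta| \leq \delta^2$ for $|\delta| \leq 1/2$.
Also, $\E|\xi_k - \lambda_k| \leq \sqrt{\lambda_k}$.
Therefore, uniformly in $x \in \Omega$ and $J'$,
\begin{equation} \label{eq:tail}
  W_{x,J'}(c) = W_{x,J}(c)\, e^{\rho} \ \text{ with } |\rho| \leq R_{J,J'}(c),
  \qquad
  \E R_{J,J'}(\xi) = O\big((d-1)^{-J/2}\big).
\end{equation}
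The sign of $1+\delta_k(x)$ is not controlled for small $k$,
so a separate argument is needed to bound $F_J$ from below.

\begin{lemma} \label{lem:positive}
There is $\gamma>0$, depending only on $d$ and $q$, such that whenever $J \geq J_0$ and $c_1=c_2=0$,
\[
  F_J(c) \geq \gamma^{1+c_3+\cdots+c_{J_0}}\, e^{-R_{J_0,J}(c)}.
\]
\end{lemma}

\subsection{Simple graphs with degree constraints}

We now run the variance decomposition of \cite{RW94} and \cite{J95}, for a mixture of phases.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $L = Z/\mu_n$ and $L_J = \E[L \mid C_1,\ldots,C_J]$, for fixed $J \geq J_0$.
Lemma~\ref{lem:cycles} and Fatou's lemma give
\[
  \liminf_n \E L_J^2 \geq \E F_J(\xi)^2
  = \iint \exp\Big( \sum_{k \leq J} \lambda_k \delta_k(x) \delta_k(y) \Big) d\nu(x)\, d\nu(y).
\]
Since $\|(d-1)A_x \otimes A_y\|_{\op} \leq 1/2$, the sum converges uniformly, as $J \to \infty$, to
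$-\frac12 \log\det(I-(d-1)A_x \otimes A_y)$.
We have $\E(L-L_J)^2 = \E L^2 - \E L_J^2$, so Lemma~\ref{lem:second} implies
\begin{equation} \label{eq:var}
  \lim_{J \to \infty} \limsup_{n \to \infty} \E (L-L_J)^2 = 0.
\end{equation}
This remains true after conditioning on $C_1=C_2=0$, which we do from now on.

For fixed $J$, the vector $(C_1,\ldots,C_J)$ is tight. Hence both $L_J - F_J(C)$
and $F_J(C) - \int W_{x,J}(C)\, d\nu_n$ tend to $0$ in probability.
By \eqref{eq:tail} and the Poisson approximation in total variation,
$R_{J_0,K}(C)$ is bounded in probability,
and $R_{J,K}(C)$ tends to $0$ in probability as $n \to \infty$ and then $J \to \infty$.
Thus $\sup_{x \in \Omega} \max_{J_0 \leq J \leq K} |W_{x,J}(C)|$ is bounded in probability,
and $\sup_{x \in \Omega} |W_{x,K}(C) - W_{x,J}(C)|$ tends to $0$ in the same double limit.
With \eqref{eq:var}, we obtain
\[
  L - \int W_{x,K}(C)\, d\nu_n(x) \to 0 \quad \text{in probability.}
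\]

By Lemma~\ref{lem:positive}, for each $\varepsilon > 0$ there is $\eta > 0$, independent of $J$,
such that $F_J(C) \geq \eta$ with probability at least $1-\varepsilon$ for large $n$.
Taking $J$ large in \eqref{eq:var} shows that $L$ is bounded away from $0$ in probability.
This proves \eqref{eq:main}.
As $L$ is also bounded in mean square, $\log L$ is bounded in probability
and the two distributions are mutually contiguous.
The bounds on $\mu_n$ in Lemma~\ref{lem:second} give the growth rate.

Finally, for $x \in \Omega$ and $u \perp x$,
\[
  \big|h\big(\sqrt{1-\|u\|^2}\, x + u\big)\big| = 1 - \tfrac{d}{2}\, u^\T (I-(d-1)A_x) u + O(\|u\|^3).
\]
Suppose that $I-(d-1)A_x$ is invertible for all $x \in \Omega$.
Then the maxima are isolated, and the Laplace method gives
$\mu_n \nu_n(\{x\}) \to \frac12 \det(I-(d-1)A_x)^{-1/2}$.
The eigenvalues of $(d-1)A_x$ lie in $[-1,1[$, so
$\exp(-\sum_{k \leq K} \lambda_k \delta_k(x)) \to \det(I-(d-1)A_x)^{1/2}$.
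The determinants cancel, and \eqref{eq:nondeg} follows.
\end{proof}

\section{Approximate counting}

By Schur--Weyl duality, $(\mathbb{C}^q)^{\otimes N}$ is the orthogonal sum of
isotypic components for $\mathrm{GL}_q$,
indexed by the partitions $\tau = (\tau_1 \geq \cdots \geq \tau_q \geq 0)$ of $N$.
The projections on them are real linear combinations of permutations of the factors.
Let $T_\tau$ be the components of $T$, and $Z_\tau = T_\tau^\T \chi_M$, so that $Z = \sum_\tau Z_\tau$.
Lemma~\ref{lem:gap} implies that only the partitions with a long first row matter.

\begin{lemma} \label{lem:schur}
There is $\gamma > 0$ such that $\E Z_\tau^2 \leq n^{O(1)} e^{-\gamma (N-\tau_1)}$, uniformly in $\tau$.
\end{lemma}

Those partitions can be recovered from the small connected subgraphs of the host.

\begin{lemma} \label{lem:compute}
Assume that $h$ has algebraic entries.
For all $n$ and $k$, there is a set $\Lambda_k$ of partitions, all satisfying $N - \tau_1 > k$, such that
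$\tilde{Z}_k = Z - \sum_{\tau \in \Lambda_k} Z_\tau$
can be computed from the graph in time $n^{O(1)} e^{O(k)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:algo}]
There are at most $(N+1)^q$ partitions.
By Lemma~\ref{lem:schur}, the sum $\sum_\tau e^{\gamma(N-\tau_1)/2} |Z_\tau|$ has expectation $n^{O(1)}$.
By Markov's inequality it is at most $n^{b-1}$ with probability tending to $1$, for a suitable $b$,
and the same holds for the simple graph $G$.
On this event, $|\tilde{Z}_k - Z| \leq n^{b-1} e^{-\gamma k/2}$ for all $k$.
By Theorem~\ref{th:main} and Lemma~\ref{lem:second}, $Z(G) \geq 1/n$ with probability tending to $1$.
This proves the bound, with $\gamma/2$ in place of $\gamma$.
A relative error $\varepsilon$ is reached for some $k = O(\log(n/\varepsilon))$.
\end{proof}

\section{Forthcoming research}

Our constants depend on $d$.
A version where $d$ grows with $n$, and where the number of edges of the factor is prescribed,
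would join Corollary~\ref{cor:factors} to the theorem of \cite{PR15} on the complete graph.
It would also be interesting to treat irregular hosts.
There, the generating polynomials of different vertices need not share a maximum, and our argument does not apply.

Theorem~\ref{th:algo} does not provide a random generator,
because fixing the colours of some edges destroys the regularity of the problem.
We do not know which constraints can be sampled in polynomial time on almost all regular graphs.
Nor do we know whether $\Phi$ is the growth rate of the number of $\DD$-factors
along every sequence of bipartite $d$-regular graphs whose girth tends to infinity and that have such factors,
outside the cases where local defects force a smaller rate.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:banach}]
Banach's theorem states that the maximum modulus of a real symmetric multilinear form on unit vectors
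is reached with all arguments equal.
Since $h$ has nonnegative entries, replacing the coordinates of complex vectors by their moduli
does not decrease $|h(u_1,\ldots,u_d)|$. This proves the inequality.

For the equality case, freeze all but three arguments.
We are left with a symmetric trilinear form $f$ of norm $1$.
Call a triple of unit vectors \emph{extremal} if $|f|=1$ on it.
Let $\langle \cdot,\cdot \rangle$ be the Hermitian product, linear in its first argument.
Suppose that $(u,v,w)$ is extremal and that $u$, $v$ are not proportional.
After a change of phase, $f(u,v,w)=1$.
A linear form of norm at most $1$ that takes the value $1$ at a unit vector $w$ is $\langle \cdot, w \rangle$. So
\[
  f(u,v,z) = \langle z,w \rangle, \qquad f(u,w,z) = \langle z,v \rangle, \qquad f(v,w,z) = \langle z,u \rangle.
\]
For $y_t = e^{it}u + e^{-it}v$ with $t$ real, the last two identities give $f(y_t,y_t,w) = \|y_t\|^2$.
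Hence $f(y_t,y_t,z) = \|y_t\|^2 \langle z,w \rangle$ for all $z$.
The coefficient of $e^{2it}$ reads $f(u,u,z) = \langle u,v \rangle \langle z,w \rangle$,
and $z=v$ gives $\langle u,w \rangle = \langle u,v \rangle \langle v,w \rangle$.
Symmetrically, $\langle v,w \rangle = \langle v,u \rangle \langle u,w \rangle$.
As $|\langle u,v \rangle| < 1$, both vanish.

Thus, if two vectors of an extremal triple are not proportional, the third is orthogonal to both.
But $(y,w,y)$ is extremal for $y = y_0/\|y_0\|$, and $y \perp w$.
So $y \perp y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
\textbf{The maxima have rank one.}
Write the rows of $X$ as $r_a u_a$, with $r_a \geq 0$ and $\|u_a\|=1$, so that $\|r\|=1$.
By Lemma~\ref{lem:banach},
\[
  |H(X)| \leq \sum_{a} h_a\, r_{a_1} \cdots r_{a_d}\, |h(u_{a_1},\ldots,u_{a_d})| \leq h(r) \leq 1.
\]
Suppose $|H(X)|=1$.
Group the nonzero rows into classes of proportional rows, and let $r^{(j)}$ be the restriction of $r$ to the $j$th class.
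By the equality case of Lemma~\ref{lem:banach}, each nonzero term of $h(r)$ has all its indices in one class. So
$1 = \sum_j h(r^{(j)}) \leq \sum_j \|r^{(j)}\|^d$.
Since $d>2$ and $\sum_j \|r^{(j)}\|^2=1$, there is a single class.
Therefore $Y=0$ and $\Delta(x)=\Delta(y)=0$.

\textbf{Derivatives of $h$.}
Let $x$ be a complex unit vector and $x^\perp$ its Hermitian complement.
The linear form $h(\cdot,x,\ldots,x)$ has norm at most $1$,
so its restriction to $x^\perp$ has norm at most $\sqrt{\Delta(x)}$.
Let $Q_x$ be the restriction of the bilinear form $h(\cdot,\cdot,x,\ldots,x)$ to $x^\perp$.
If $\Delta(x)=0$ and $u \perp x$ is a unit vector, then for complex $t \to 0$,
\[
  \Big| h(x) + \binom{d}{2} t^2 Q_x(u,u) + O(|t|^3) \Big| = |h(x+tu)| \leq (1+|t|^2)^{d/2}.
\]
Choosing the argument of $t$ gives $|Q_x(u,u)| \leq 1/(d-1)$.
By polarization, $\|Q_x\|_{\op} \leq 1/(d-1)$.
For $x \in \Omega$, this is the bound on $A_x$.

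\textbf{Expansion near the maxima.}
Write $Y = \sum_{j \geq 2} \sigma_j x_j y_j^\T$, where the $x_j$ are orthonormal in $x^\perp$
and the $y_j$ are orthonormal in $y^\perp$. We have $\sigma^2 = 1-\|Y\|^2$, and by multilinearity
\begin{equation} \label{eq:expansion}
\begin{split}
  H(X) = \sigma^d h(x)h(y)
  &+ d \sigma^{d-1} \sum_j \sigma_j\, h(x_j,x,\ldots,x)\, h(y_j,y,\ldots,y) \\
  &+ \binom{d}{2} \sigma^{d-2} \sum_{j,l} \sigma_j \sigma_l\, Q_x(x_j,x_l)\, Q_y(y_j,y_l) + O(\|Y\|^3).
\end{split}
\end{equation}
Set $\Delta = \Delta(x)+\Delta(y)$, so that $|h(x)h(y)| \leq 1-\Delta/2$.
By the Cauchy--Schwarz inequality, the first sum has modulus at most $\|Y\| \Delta/2$,
and the second at most $\|Q_x\|_{\op} \|Q_y\|_{\op} \|Y\|^2$.
We have $(d-1)^{-2} \leq \frac{1}{2(d-1)}$.
By compactness, $\|Q_x\|_{\op} \|Q_y\|_{\op} \leq \frac{3}{4(d-1)}$ when $\Delta$ is small.
Hence, when $\Delta + \|Y\|^2$ is smaller than some $\eta > 0$,
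\[
  |H(X)| \leq \Big(1-\frac{\Delta}{2}\Big)\Big(1-\frac{d}{2}\|Y\|^2\Big)
  + \frac{d}{2}\|Y\|\Delta + \frac{3d}{8}\|Y\|^2 + O(\|Y\|^3)
  \leq 1 - \frac{\Delta}{4} - \frac{d}{16}\|Y\|^2.
\]
On the compact set where $\Delta + \|Y\|^2 \geq \eta$, the first step shows that $|H|$ is bounded away from $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Let $g$ be a vector and $\Xi$ a $q \times q$ matrix, both with independent standard Gaussian entries.
Wick's formula gives
\[
  \sum_M \chi_M = \E\, g^{\otimes N}, \qquad \sum_M \chi_M \chi_M^\T = \E\, \Xi^{\otimes N}.
\]
The number of pairings is $\E g_1^N = \E\, \Xi_{11}^N$.
All the integrands are homogeneous of degree $N$, so the radial integrals cancel in the quotients.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Since $|h|$ is smooth near its maxima, $\int_S |h|^n$ is at least a constant times $n^{-(q-1)/2}$,
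which is the order of $\int_S x_1^N$.
Fix a large constant $b$, and let $S_n = \{x \in S \ |\ \Delta(x) \leq b \log(n)/n\}$.
Outside $S_n$, we have $|h|^n \leq n^{-b/2}$, which is negligible.
The sets $S_n$ shrink to $\Omega$, so $h^n>0$ on $S_n$ for large admissible $n$.
The bounds on $\mu_n$ follow, and so does
\begin{equation} \label{eq:weak}
  \int_{S_n} f\, h^n \bigg/ \int_S h^n \to \int f\, d\nu
  \qquad \text{for every $f$ continuous near $\Omega$.}
\end{equation}

The real matrices of $\Sigma$ with $\sigma^2 > 1/2$ are parametrized, two to one, by
$X = \sqrt{1-\|Y\|^2}\, xy^\T + Y$, where $x,y \in S$, $Y \in x^\perp \otimes y^\perp$ and $\|Y\|^2<1/2$.
These are tubular coordinates around the matrices of rank one.
Their Jacobian is continuous.
By invariance under left and right orthogonal multiplications, it is a positive constant on $Y=0$.

By Lemma~\ref{lem:gap}, restricting $\int_\Sigma H^n$ to $x,y \in S_n$ and $\|Y\|^2 \leq b\log(n)/n$
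introduces an error of at most $n^{-\gamma b}$.
In this region, the first sum and the error term in \eqref{eq:expansion} are $O((\log(n)/n)^{3/2})$. So, uniformly,
\[
  H(X)^n = (1+o(1))\, h(x)^n h(y)^n
  \exp\Big( -\frac{N}{2} \big( \|Y\|^2 - (d-1) \tr(Y^\T A_x Y A_y) \big) \Big).
\]
For large $n$, the quadratic form in the exponent is at least $\|Y\|^2/4$.
Integrating over $Y$, we find, for $b$ large enough,
\[
  \int_\Sigma H^n = (\kappa+o(1))\, N^{-(q-1)^2/2}
  \iint_{S_n \times S_n} \frac{h(x)^n h(y)^n\, dx\, dy}{\sqrt{\det(I-(d-1)A_x \otimes A_y)}},
\]
where $\kappa>0$ depends only on $q$.
For the constraint $x_1^d$, the matrices $A_x$ vanish on $\Omega$, and the same formula reads
$\int_\Sigma X_{11}^N = (\kappa+o(1)) N^{-(q-1)^2/2} (\int_S x_1^N)^2$.
We divide the two estimates, and conclude by Lemma~\ref{lem:exact} and \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
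Let $F$ be a set of $s$ disjoint pairs of half-edges that meets $v$ vertices, with $s$ bounded.
Applying Lemma~\ref{lem:exact} to the other $N-2s$ half-edges gives
\[
  \E[Z \mid F \subseteq M] = \int_S h(x)^{n-v} p_F(x)\, dx \bigg/ \int_S x_1^{N-2s}\, dx.
\]
Here the polynomial $p_F$ is obtained by contracting $v$ copies of $h$ along $F$,
and inserting $x$ in the free arguments.
The part of the integral outside $S_n$ is negligible, and $\int_S x_1^{N-2s} / \int_S x_1^N \to 1$.
By \eqref{eq:weak}, the conditional expectation is
$\mu_n \big( \int p_F h^{-v} d\nu + o(1) \big)$.
It is therefore always $O(\mu_n)$.
If $F$ is a union of vertex-disjoint cycles of lengths $k_1, k_2, \ldots$, then on $\Omega$
\[
  p_F(x) h(x)^{-v} = \prod_i \tr P_x^{k_i} = \prod_i (1+\delta_{k_i}(x)).
\]

Consider the ordered tuples of distinct cycles of $M$ with $r_k$ cycles of length $k$, for each $k \leq J$.
The expected number of vertex-disjoint tuples tends to $\prod_k \lambda_k^{r_k}$.
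The union of any other tuple has more edges than vertices, so their expected number is $O(1/n)$.
With $(\cdot)_r$ denoting the falling factorial, we obtain
\[
  \frac{1}{\mu_n} \E \Big[ Z \prod_{k \leq J} (C_k)_{r_k} \Big]
  \to \int \prod_{k \leq J} \big( \lambda_k (1+\delta_k(x)) \big)^{r_k} d\nu(x).
\]
These limits grow at most exponentially in $\sum_k r_k$.
By the method of moments, under the probability measure with density $Z/\mu_n$,
the vector $(C_1,\ldots,C_J)$ converges to the law with generating function
\[
  \int \exp\Big( \sum_{k \leq J} \lambda_k (1+\delta_k(x)) (z_k-1) \Big) d\nu(x).
\]
The coefficient of $\prod_k z_k^{c_k}$, divided by $\prod_k e^{-\lambda_k} \lambda_k^{c_k}/c_k!$, is $F_J(c)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
If $c_k=0$ for all $k \leq J_0$, then $W_{x,J_0}(c) \geq e^{-qJ_0}$,
and the bound follows from \eqref{eq:tail}.
For $3 \leq k \leq J_0$, let $c^+$ be obtained from $c$ by adding $1$ to $c_k$.
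It suffices to prove
\begin{equation} \label{eq:switch}
  F_J(c^+) \geq \frac{F_J(c)}{2k \lambda_k (2dq^d)^k}.
\end{equation}

We use a switching.
Take a pairing whose cycle counts up to length $J$ are $c$, together with a colouring of its edges.
At least $n/q^d$ vertices see the same multiset of colours.
Since $d \geq 3$ and the $k$-cycle is $3$-colourable, there is a cyclic sequence of colours $a_1,\ldots,a_k$
such that, for all $j$, each of those vertices has two distinct half-edges of colours $a_{j-1}$ and $a_j$.
Choose among them $v_1,\ldots,v_k$, at mutual distances greater than $J+2$ and on no cycle of length at most $J$.
For large $n$, there are at least $(n/(2q^d))^k$ choices.

At $v_j$, select distinct half-edges $s_j^-$ and $s_j^+$ of colours $a_{j-1}$ and $a_j$,
and let $t_j^-$ and $t_j^+$ be their partners.
Replace the pairs $\{s_j^\pm, t_j^\pm\}$ by the pairs
$\{s_j^+, s_{j+1}^-\}$ and $\{t_j^+, t_{j+1}^-\}$, with indices modulo $k$.
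Each new pair joins half-edges of the same colour, so the weight of the colouring is unchanged.

No cycle of length at most $J$ is destroyed. Consider a created one.
Between two successive new pairs, it follows a path of old pairs, possibly empty,
linking two of the $4k$ selected half-edges.
By the distance condition, those two half-edges have the same index $j$.
As each new pair joins different indices, the cycle has at least two new pairs, and the path has length at most $J-2$.
Unless the two half-edges are $s_j^-$ and $s_j^+$, the path and the deleted pairs
contain an old cycle of length at most $J$ through $v_j$, which is excluded.
So the only created cycle of length at most $J$ is $v_1 \cdots v_k$, and the new cycle counts are $c^+$.

The switching is undone by choosing a $k$-cycle with an origin and a direction, and then the half-edges $t_j^+$.
There are at most $2k(c_k+1)N^k$ such choices. Hence
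\[
  2k(c_k+1)N^k\, \E\big[Z\, \mathbf{1}_{(C_1,\ldots,C_J) = c^+}\big]
  \geq \Big( \frac{n}{2q^d} \Big)^k\, \E\big[Z\, \mathbf{1}_{(C_1,\ldots,C_J) = c}\big].
\]
The ratio of the probabilities of $c^+$ and $c$ tends to $\lambda_k/(c_k+1)$,
so Lemma~\ref{lem:cycles} yields \eqref{eq:switch}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factors}]
We have $p(\theta) = h(\cos\theta,\sin\theta)$.
If $0 \notin \DD$, then $p(0)=0$.
Otherwise $p''(0)$ is $-d$ or $d(d-2)$, which is nonzero.
So $|p|$ is not constant, and $\Theta$ is finite by analyticity.
On the unit circle, the Laplacian of $h$ equals $d^2 p + p''$.
Thus $A_x = \tr P_x - 1 = a_\theta$ at $x = \pm(\cos\theta,\sin\theta)$, for $\theta \in \Theta$.

We check admissibility when $n$ is odd, in which case $d$ is even and $\DD$ contains an even integer.
At a point of $\Omega$, the nonzero monomials of $h$ all have the same sign,
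since otherwise taking moduli of the coordinates would increase $|h|$.
If $x_1x_2 \geq 0$, they are positive because $d$ is even.
If $x_1x_2<0$, the monomial of an even element of $\DD$ is positive.

Finally, $\int_0^\pi \cos^N\theta\, d\theta \sim \sqrt{2\pi/N}$ and
$\int_{\R} e^{-t u^{2r}} du = \Gamma(1/(2r))/(r\, t^{1/(2r)})$.
By the Laplace method, the mass that $\mu_n \nu_n$ gives to $\{\pm(\cos\theta,\sin\theta)\}$ is asymptotic to
\[
  \Phi^n \sqrt{\frac{N}{2\pi}}\, \frac{\Gamma(1/(2r_\theta))}{r_\theta\, (nb_\theta)^{1/(2r_\theta)}}.
\]
All terms are positive, since $|a_\theta| \leq 1/2$.
The two formulas now follow from \eqref{eq:main} and \eqref{eq:nondeg}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schur}]
We use the following standard facts on the irreducible representation $V_\tau$ of $\mathrm{GL}_q$ (see \cite{GW09}).
Its dimension is at most $(N+1)^{q^2}$.
The partition $\tau$ is one of its weights and majorizes all the others.
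Its character is the Schur polynomial $s_\tau$, which has nonnegative integer coefficients.

Let $X$ have singular values $\sigma_1 \geq \cdots \geq \sigma_q$.
The operator norm of $X^{\otimes N}$ on the component of index $\tau$ is then $\prod_i \sigma_i^{\tau_i}$.
When $\|X\|=1$, this is at most $\beta_\tau = \prod_i (\tau_i/N)^{\tau_i/2}$.
Since $\int_\Sigma X_{11}^N$ has order $n^{-(q^2-1)/2}$, Lemma~\ref{lem:exact} with $U = T_\tau$ gives
\[
  \E Z_\tau^2 \leq n^{O(1)} \beta_\tau \|T_\tau\|^2.
\]

Now let $X_0$ be the diagonal matrix with entries $\sqrt{\tau_i/N}$,
and let $g$ be distributed according to the Haar measure of the unitary group.
By Schur's lemma, the average of $(g X_0 g^*)^{\otimes N}$ acts on the component of index $\tau'$
as the scalar $s_{\tau'}(X_0)/\dim V_{\tau'} \geq 0$. As $s_\tau(X_0) \geq \beta_\tau$,
\[
  \frac{\beta_\tau \|T_\tau\|^2}{\dim V_\tau}
  \leq \sum_{\tau'} \frac{s_{\tau'}(X_0)}{\dim V_{\tau'}} \|T_{\tau'}\|^2
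  = \int H(g X_0 g^*)^n\, dg.
\]
Each matrix $g X_0 g^*$ has norm $1$, and $\|Y\|^2 = 1-\tau_1/N$ in the notation of Lemma~\ref{lem:gap}.
So the integral is at most $e^{-\gamma (N-\tau_1)/d}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
Set $m = N/2$.
Let $\mathcal{P}$ be the space of homogeneous polynomials of degree $m$
in the entries of a symmetric $q \times q$ matrix $B$. Its dimension is $n^{O(1)}$.
For a tensor $U$, define
\[
  \Psi_U(B) = \sum_{a \in \{1,\ldots,q\}^N} U_a \prod_{\{i,j\} \in M} B_{a_i a_j}.
\]
Then $Z = \Psi_T(I)$ and $Z_\tau = \Psi_{T_\tau}(I)$.
The group $\mathrm{GL}_q$ acts on $\mathcal{P}$ by $(g\Psi)(B) = \Psi(g^\T B g)$,
and the map $U \mapsto \Psi_U$ is equivariant.
So $\Psi_{T_\tau}$ is the isotypic component of index $\tau$ of $\Psi_T$.
The representation $\mathcal{P} = \mathrm{Sym}^m(\mathrm{Sym}^2 \mathbb{C}^q)$
is multiplicity-free \citep[Theorem~5.7.3]{GW09}.
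It has a unitarily invariant inner product for which the monomials $\prod_{i \leq j} B_{ij}^{e_{ij}}$ are orthogonal,
with squared norms $2^{-\sum_{i<j} e_{ij}} \prod_{i \leq j} e_{ij}!$.

\textbf{Definition of $\tilde{Z}_k$.}
Let $\mathcal{P}_k$ be the space of $\Psi \in \mathcal{P}$ such that
$\Psi(xx^\T + tB) = O(t^{k+1})$ for all vectors $x$ and all symmetric $B$.
It is a subrepresentation.
It is therefore a sum of whole isotypic components, and we let $\Lambda_k$ be the set of their indices.
Let $\tilde{\Psi}$ be the orthogonal projection of $\Psi_T$ on $\mathcal{P}_k^\perp$. Then
\[
  \tilde{\Psi}(I) = Z - \sum_{\tau \in \Lambda_k} Z_\tau = \tilde{Z}_k.
\]
For $\tau \in \Lambda_k$, the space $\mathcal{P}_k$ contains a nonzero vector of weight $\tau$.
Each of its monomials has at most $N-\tau_1$ factors different from $B_{11}$.
So it vanishes to order at most $N-\tau_1$ at $xx^\T$ for $x = (1,0,\ldots,0)$, and $N-\tau_1>k$.

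\textbf{Reduction to linear algebra.}
Since $\mathcal{P}_m = 0$, we may assume $k \leq m$.
By polynomial interpolation, $\mathcal{P}_k$ is the common kernel of the linear forms
\[
  \Psi \mapsto [t^j]\, \Psi(xx^\T + tB),
\]
where $j \leq k$, $x \in \{1,\ldots,N+1\}^q$, and $B$ is symmetric with entries in $\{0,\ldots,m\}$.
There are $n^{O(1)}$ such forms, and their coefficients are integers of polynomial length.
The polynomial $\tilde{\Psi}$ is the element of least norm on which they take the same values as on $\Psi_T$.
It can be found in polynomial time once those values are known.

\textbf{Evaluation of the forms.}
Fix $x$ and $B$ as above, and observe that $h(x)>0$.
For a set $F$ of edges, contract $T$ with the matrix $B$ on the edges of $F$ and with $xx^\T$ on the other edges.
Call $w(F)$ the result divided by $h(x)^n$.
Each vertex not incident to $F$ contributes a factor $h(x)$ to the contraction.
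So $w(\emptyset)=1$, the function $w$ is multiplicative over the connected components of $F$,
and $w(F)$ can be computed in time $n^{O(1)} e^{O(|F|)}$.
For $E' \subseteq E(G)$, define
\[
  p_{E'}(t) = \sum_{F \subseteq E'} w(F) t^{|F|},
  \qquad
  \ell_{E'}(t) = \sum_{E'' \subseteq E'} (-1)^{|E' \setminus E''|} \log p_{E''}(t).
\]
Then $\Psi_T(xx^\T + tB) = h(x)^n p_{E(G)}(t)$ and $\log p_{E(G)} = \sum_{E'} \ell_{E'}$, as formal series.

If each edge is given its own variable in place of $t$,
then $\ell_{E'}$ collects the monomials of $\log p_{E(G)}$ that involve exactly the edges of $E'$.
Hence $\ell_{E'} = O(t^{|E'|})$.
Moreover, $\ell_{E'} = 0$ when $E'$ is disconnected, because $p_{E'}$ then factors.
The coefficients up to $t^k$ thus involve only the connected sets of at most $k$ edges.
As the degrees are bounded, there are $n e^{O(k)}$ such sets,
and they can be listed and processed in time $n^{O(1)} e^{O(k)}$.
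All the numbers involved have polynomial length and lie in the fixed number field generated by the entries of $h$.
\end{proof}

\end{document}
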